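# Uniform resolvent and dispersive estimates for a two-layered medium in all dimensions and application to wave decay and eigenvalue bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the $L^p$–$L^q$ norm of the resolvent of a two-layered medium in $\mathbb R^d$, $d\ge2$, for all non-real spectral parameters and all exponents in the optimal range of the uniform Sobolev inequality. The layers may differ in potential, density and anisotropic conductivity. For step potentials this solves a problem posed by Mandel and Scheider. We also prove that the Schrödinger group decays from $L^1$ to $L^\infty$ at the free rate, and that this fails for three layers. The main tool is an estimate that stays uniform when a stationary point merges with a branch point. As applications, we obtain the free decay rate for waves and a bound on eigenvalues created by complex potentials.

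## 1. Introduction

We study estimates in Lebesgue spaces for the resolvent and the propagator of two homogeneous half-spaces joined along a hyperplane. This is the simplest medium with refraction and total reflection, and it is a basic model in acoustics and quantum mechanics. Its limiting absorption principle in weighted $L^2$ spaces is classical (see, e.g., [16]). Nonlinear equations and rough perturbations, however, call for $L^p$–$L^q$ estimates with the correct dependence on the energy.

Let $d\ge2$, $x=(x',x_d)$ and $\mathbb R^d_\pm:=\{\pm x_d>0\}$. On $\mathbb R^d_\pm$ let $A$, $\rho$ and $V$ equal a real positive definite matrix $A_\pm$, a number $\rho_\pm>0$ and a number $V_\pm\in\mathbb R$, respectively. The operator
$$
H:=-\rho^{-1}\operatorname{div}(A\nabla)+V \tag{1.1}
$$
is self-adjoint in $L^2(\rho\,dx)$ with form domain $H^1(\mathbb R^d)$. Put $R(z):=(H-z)^{-1}$. Let $\mathcal D$ be the set of $(p,q)\in[1,\infty]^2$ with
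$$
\frac1p>\frac{d+1}{2d},\qquad \frac1q<\frac{d-1}{2d},\qquad \frac2{d+1}\le\frac1p-\frac1q\le\frac2d,
$$
where the last inequality is strict if $d=2$. Put $\vartheta=\vartheta(p,q):=d(1/p-1/q)-2$, so that $\vartheta\le0$ on $\mathcal D$.

For a homogeneous medium, Kenig, Ruiz and Sogge [18], Gutiérrez [15] and Evéquoz [13] proved that
$$
\|(-\Delta-\zeta)^{-1}\|_{p\to q}\le C|\zeta|^{\vartheta/2},\qquad (p,q)\in\mathcal D,\quad \zeta\notin[0,\infty). \tag{1.2}
$$
For $\lambda>0$, the resolvent at $\lambda+i\varepsilon$ has a weak limit as $\varepsilon\downarrow0$ if $(p,q)\in\mathcal D$, and its norm is unbounded if $(p,q)\notin\mathcal D$. See [19] for an account in all dimensions.

The closest result for two layers is due to Mandel and Scheider [21], who treat $H=-\Delta+V$. For each fixed $\lambda>\max V$, they bound $R(\lambda+i\varepsilon)$ as $\varepsilon\to0$ on the part of $\mathcal D$ where $1/p>(d+4)/(2d+4)$ and $1/q<d/(2d+4)$. They reach all of $\mathcal D$ under the Fourier restriction conjecture. Proofs of that conjecture have recently been announced, in [22] for $d=3$ and in [9] for all $d\geq3$. Even granting the conjecture, the result of [21] concerns one energy above both thresholds. The introduction of [21] leaves open the energies in $(\min V,\max V]$ and poses the problem of finding estimates that are uniform in the complex spectral parameter.

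This paper has two main results. The first solves that problem, for the whole class (1.1). We prove that
$$
\|R(z)\|_{p\to q}\approx\min_\pm|z-V_\pm|^{\vartheta}\Big.^{\!*}\quad\text{in the sense}\quad \|R(z)\|_{p\to q}\approx\Big(\min_\pm|z-V_\pm|\Big)^{\vartheta/2} \tag{1.3}
$$
for all $(p,q)\in\mathcal D$ and $z\notin\mathbb R$, with constants independent of $z$ and $V_\pm$ (Theorem 3.3). Thus the limiting absorption principle holds on all of $\mathcal D$ at every energy other than $V_\pm$. At $V_\pm$ it holds exactly when $1/p-1/q=2/d$. The proof does not use the restriction conjecture.

The second result is the dispersive estimate
$$
\|e^{-itH}\|_{1\to\infty}\le C|t|^{-d/2} \tag{1.4}
$$
(Theorem 2.4). For three layers, in contrast, the left-hand side is infinite for every $t\neq0$ if the middle speed differs from the outer ones (Proposition 2.5).

The method addresses a difficulty studied in the work of Li, Yang, Zhang and Zhang [20] on the two-dimensional far field of the two-layered Green function. At a critical angle, the saddle point of the Sommerfeld integral meets a branch point. Building on Bleistein [6], they obtain uniform estimates by absorbing the singularity into parabolic cylinder functions and by distinguishing whether the two points are closer than a transition scale. We also split at a transition scale, but our estimates must be uniform in both the source and the observation point, in any dimension. We therefore first change variables from the tangential frequency to the times spent in the two layers. The branch points then become endpoints, and the phase becomes convex. For the heat equation, this representation is a form of the known joint law of local and occupation times of skew Brownian motion [17, 1].

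Dispersive estimates across a jump are known in dimension one. Banica [3] treated piecewise constant coefficients, Beli, Ignat and Zuazua [5] coefficients of small variation, and D'Ancona and Selberg [12] steplike potentials. These results extend to $d\ge2$ when the variables separate. They do not apply when the tangential speeds differ, and we know of no earlier proof of (1.4) in that case.

Section 2 treats the propagator and Section 3 the resolvent. Section 4 contains the applications, and Section 5 concludes. Lemma 2.6 and Proposition 2.5 are proved in Appendices A and B.

## 2. Uniform analysis of the propagator

We first fix notation. Constants in $\lesssim$ and $\approx$ may depend on $d$, $A_\pm$, $\rho_\pm$ and the exponents. They never depend on $V_\pm$, $z$, $t$, $x$ or $y$. Set
$$
k(z):=\min_\pm|z-V_\pm|^{1/2},\qquad K(z):=\max_\pm|z-V_\pm|^{1/2}.
$$

Write $A=\begin{pmatrix}A'&v\\ v^T&A_{dd}\end{pmatrix}$ and $c=(A_{dd}/\rho)^{1/2}$. In each half-space substitute $x=(y'+cy_dv/A_{dd},\,cy_d)$. This bi-Lipschitz map fixes the interface. It turns $\rho\,dx$ into $\beta\,dy$, with $\beta=(\rho A_{dd})^{1/2}$, and it turns the form of $H$ into
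$$
\int\big(|\partial_du|^2+B\nabla'u\cdot\nabla'\bar u+V|u|^2\big)\beta\,dy,\qquad B=\rho^{-1}(A'-vv^T/A_{dd})>0 .
$$
A linear change of $y'$ diagonalizes $B_+$ and $B_-$ simultaneously. We may therefore assume that
$$
H=-\partial_d^2-\sum_{j<d}\mu_j^\pm\partial_j^2+V_\pm\quad\text{in }\mathbb R^d_\pm,\qquad \mu_j^\pm>0,
$$
with $u$ and $\beta\partial_du$ continuous across the interface. Kernels and inner products refer to the measure $\beta\,dx$.

Let $H^D$ be the same expression with Dirichlet conditions on both sides of the interface, and let $R^D(z)$ be its resolvent. By odd reflection, $H^D$ satisfies (1.4), and (1.2) gives
$$
\|R^D(z)\|_{p\to q}\lesssim k(z)^{\vartheta},\qquad (p,q)\in\mathcal D. \tag{2.1}
$$
It remains to study
$$
W(z):=R(z)-R^D(z),\qquad U(t):=e^{-itH}-e^{-itH^D}.
$$

For two points $x,y$ put $X:=x'-y'$ and $a_\pm:=\max(\pm x_d,0)+\max(\pm y_d,0)$. Take the Fourier transform in $x'$, and let
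$$
\gamma_\pm:=\Big(\sum_j\mu_j^\pm\xi_j^2+V_\pm-z\Big)^{1/2},\qquad\operatorname{Re}\gamma_\pm>0 .
$$
On $\mathbb R^d_\pm$, the transform of $W(z)f$ equals $e^{-\gamma_\pm|x_d|}$ times its trace on the interface. The continuity of $\beta\partial_dR(z)f$ determines this trace, and shows that $W(z)$ has the kernel
$$
W(z;x,y)=\frac1{(2\pi)^{d-1}}\int_{\mathbb R^{d-1}}\frac{e^{-a_+\gamma_+-a_-\gamma_-}}{\beta_+\gamma_++\beta_-\gamma_-}\,e^{iX\cdot\xi}\,d\xi. \tag{2.2}
$$
This kernel is symmetric in $x$ and $y$.

For $s=(s_+,s_-)\in(0,\infty)^2$ define $V\cdot s:=V_+s_++V_-s_-$, $l_j(s):=\mu_j^+s_++\mu_j^-s_-$ and
$$
\Phi:=\frac{a_+^2}{4s_+}+\frac{a_-^2}{4s_-}+\sum_j\frac{X_j^2}{4l_j},\qquad P:=\sum_\pm\frac{\beta_\pm a_\pm}{2s_\pm},\qquad Q:=\sum_\pm\frac{\beta_\pm^2}{4s_\pm}.
$$
Each term of $\Phi$ is convex in $s$. For $\omega\ne0$ with $|\arg\omega|\le\pi/4$, define
$$
\alpha_\omega(s):=(s_+s_-)^{-3/2}\prod_jl_j^{-1/2}\int_0^\infty(a_++\omega\beta_+\ell)(a_-+\omega\beta_-\ell)\,e^{-\ell P/\omega-\ell^2Q}\,d\ell. \tag{2.3}
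$$
We write $\alpha$ for $\alpha_\omega$ with $\omega=e^{i\pi/4}$.

**Lemma 2.1.** *Let $L:=(P+\sqrt Q)^{-1}$.*

1. *For fixed $m,n\ge0$, and locally uniformly in $\omega$,*
$$
|(s_+\partial_{s_+})^m(s_-\partial_{s_-})^n\alpha_\omega|\lesssim\frac{L(a_++L)(a_-+L)}{(s_+s_-)^{3/2}(s_++s_-)^{(d-1)/2}}. \tag{2.4}
$$
2. *For $t>0$, the kernel of $U(t)$ is*
$$
c_d\int_0^te^{i(\Phi(s)-V\cdot s)}\alpha(s)\,ds_+,\qquad s_-=t-s_+, \tag{2.5}
$$
*where $c_d$ depends only on $d$.*
3. *If $V_\pm\ge0$, the kernels of $e^{-tH}$ and $e^{-tH^D}$ are $O(t^{-d/2}e^{-c|x-y|^2/t})$ for some $c>0$.*

*Proof.* (1) Any product of the operators $s_\pm\partial_{s_\pm}$ maps each of $P$, $Q$, $l_j$ to a function bounded in modulus by the original one. Moreover, $\operatorname{Re}(1/\omega)\gtrsim1$ and $\ell P+\ell^2Q\ge\ell/L-1$. Hence every such derivative of the exponential in (2.3) is $O(e^{-c\ell/L})$. Integration in $\ell$ gives (2.4).

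(2) Let $h(s,a):=(4\pi)^{-1/2}as^{-3/2}e^{-a^2/(4s)}$. Then $\int_0^\infty h(s,a)e^{-s\gamma^2}ds=e^{-a\gamma}$ for $a,\gamma>0$. For real $z<\min V$ we therefore have
$$
\frac{e^{-a_+\gamma_+-a_-\gamma_-}}{\beta_+\gamma_++\beta_-\gamma_-}=\int_0^\infty\prod_\pm e^{-(a_\pm+\beta_\pm\ell)\gamma_\pm}d\ell=\iint\kappa(s)\,e^{-s_+\gamma_+^2-s_-\gamma_-^2}\,ds_+ds_-,
$$
where $\kappa(s):=\int_0^\infty\prod_\pm h(s_\pm,a_\pm+\beta_\pm\ell)\,d\ell\geq0$. Insert this in (2.2). The integral in $\xi$ is now Gaussian. By uniqueness of the Laplace transform, the kernel of $e^{-tH}-e^{-tH^D}$ is
$$
w_t=\int_0^t\kappa(s)\,e^{-V\cdot s}\prod_j\frac{e^{-X_j^2/(4l_j)}}{(4\pi l_j)^{1/2}}\,ds_+,\qquad s_-=t-s_+. \tag{2.6}
$$
Replace $t$, $s$, $\ell$ by $\zeta t$, $\zeta s$, $\omega\ell$, where $\omega>0$ and $\zeta=\omega^2$. Expanding the squares in $\kappa$ gives
$$
w_{\zeta t}=(4\pi)^{-(d+1)/2}\omega^{-d-2}\int_0^te^{-\Phi(s)/\zeta-\zeta V\cdot s}\alpha_\omega(s)\,ds_+. \tag{2.7}
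$$
Since $L(a_\pm+L)\lesssim s_\pm$, (2.4) shows that $\alpha_\omega=O(s_\pm^{-1/2})$ at the two endpoints, locally uniformly in $x$, $y$ and $\omega$. Test (2.7) against two functions in $C_c(\mathbb R^d)$. Both sides are then holomorphic in $\operatorname{Re}\zeta>0$ and continuous up to $\zeta=i$. This proves (2.5).

(3) The bound for $H^D$ follows by reflection. In (2.6) we have $l_j\approx t$. Since $h(\cdot,a)*h(\cdot,b)=h(\cdot,a+b)$,
$$
\int_0^t\kappa\,ds_+=\int_0^\infty h\big(t,a_++a_-+(\beta_++\beta_-)\ell\big)\,d\ell=\frac{e^{-(a_++a_-)^2/(4t)}}{(\beta_++\beta_-)\sqrt{\pi t}}.
$$
As $a_++a_-\ge|x_d-y_d|$, the claim follows. ∎

**Remark 2.2.** The integral in (2.3) is a combination of parabolic cylinder functions of orders $-1,-2,-3$. The branch points of $\gamma_\pm$ have become the endpoints $s_\pm=0$. For example, take $\mu_j^\pm=1$, wave numbers $k_+>k_->0$ and $x,y\in\mathbb R^d_+$, as in [20]. The phase $\Phi+k_+^2s_++k_-^2s_-$ of the Green function is stationary at
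$$
s_+=\frac{a_+}{2(k_+^2-k_-^2)^{1/2}},\qquad s_++s_-=\frac{|X|}{2k_-}.
$$
This point reaches $s_-=0$ exactly when $\arctan(a_+/|X|)$ equals the critical angle $\arccos(k_-/k_+)$.

We now work near the endpoint $s_+=0$; the other endpoint is symmetric. From here on write $s=s_+$, $\sigma=s_-$, $a=a_+$ and $b=a_-$. For $0<s\le2$ and $1/16\le\sigma\le4$, the right-hand side of (2.4) is comparable to
$$
M(s):=s^{-3/2}L_0(a+L_0)(b+L_0),\qquad L_0:=(a/s+b+s^{-1/2})^{-1}. \tag{2.8}
$$
The next lemma is uniform in the position of the stationary point relative to the endpoint.

**Lemma 2.3.** *Let $a,b\ge0$ and $I=(0,s_0]$ with $s_0\le2$. Let $\varphi\in C^1(I)$ be real and convex, and let $w\in C^1(I)$ satisfy $|w|+s|w'|\le M$. Put $\Psi(s):=a^2/(4s)+\varphi(s)$. Then the following bounds hold with an absolute constant $C$.*

1. $\big|\int_Ie^{i\Psi}w\,ds\big|\le C$.
2. *If $\lambda>0$ and $\lambda\le|\varphi'|\le3\lambda$ on $I$, then $\big|\int_Ie^{i\Psi}w\,ds\big|\le C(1+b)\lambda^{-1/2}$.*

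*Proof.* By the convexity of $\varphi$,
$$
\Psi'(s_2)-\Psi'(s_1)\ge\tfrac14a^2(s_1^{-2}-s_2^{-2}),\qquad s_1<s_2. \tag{2.9}
$$
Let $J\subset I\cap[\delta,2\delta]$ be an interval. We claim that
$$
\Big|\int_Je^{i\Psi}w\,ds\Big|\lesssim\sup_JM\cdot\min\Big\{\frac1{\inf_J|\Psi'|},\ \frac{\delta^{3/2}}a\Big\}. \tag{2.10}
$$
The first bound is van der Corput's lemma for a monotone derivative. By (2.9), the set where $|\Psi'|\le a\delta^{-3/2}$ is an interval of length $O(\delta^{3/2}/a)$. Applying the first bound outside this set gives the second.

We will repeatedly use $L_0\le\min(s/a,\,1/b,\,\sqrt s)$.

(1) We split $I$ at the transition scale $s=a^2$.

**Case 1:** $s\ge a^2$. Expanding the product in (2.8) gives
$$
M(s)\le as^{-3/2}+2+s^{-1}\min\big(b\sqrt s,\,(b\sqrt s)^{-1}\big).
$$
The integral of the right-hand side over $I\cap[a^2,\infty)$ is at most $2+4+4$.

**Case 2:** $s\le\bar s:=\min(a^2,s_0)$. Here $L_0\le\sqrt s\le a$, so $M(s)\lesssim as^{-3/2}$. Let $s_*:=\sup\{s\le\bar s:\Psi'(s)\le0\}$. By (2.9),
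$$
|\Psi'(s)|\gtrsim a^2/s^2\qquad\text{for } s\in(0,\bar s]\setminus(s_*/2,\,2s_*).
$$
Divide $(0,\bar s]$ into dyadic intervals $(\delta,2\delta]$. At most three of them meet $(s_*/2,2s_*)$, and each of these contributes $O(1)$ by the second bound in (2.10). Every other interval contributes $O(\delta^{1/2}/a)$ by the first bound. Since $\delta\le a^2$, these terms have a bounded sum.

(2) Since $L_0(a+L_0)\le2s$, we have $M(s)\lesssim(1+b)s^{-1/2}$. The part $s\le1/\lambda$ therefore contributes $O((1+b)\lambda^{-1/2})$. Divide the rest into dyadic intervals, with $\delta\ge1/\lambda$.

If $a^2/(4s^2)\notin[\lambda/2,4\lambda]$ throughout such an interval, then $|\Psi'|\ge\lambda/2$ there. Its contribution is $O((1+b)\delta^{-1/2}\lambda^{-1})$, and these terms sum to $O((1+b)\lambda^{-1/2})$. There are only $O(1)$ other intervals. On them $a\approx\delta\lambda^{1/2}$, and the second bound in (2.10) gives $O((1+b)\lambda^{-1/2})$. ∎

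### 2.1. The case of a fixed time

**Theorem 2.4.** *For all $V_\pm\in\mathbb R$ and $t\ne0$,*
$$
\|e^{-itH}\|_{1\to\infty}\lesssim|t|^{-d/2}.
$$

*Proof.* It suffices to estimate $U(t)$. By complex conjugation we may take $t>0$. The dilation $x\mapsto x/\sqrt t$ replaces $t$ by $1$ and $V$ by $tV$, and produces the factor $t^{-d/2}$. So let $t=1$.

Split (2.5) at $s_+=1/2$. On $(0,1/2]$, the phase is $a^2/(4s)$ plus a convex function of $s$. By (2.4), the amplitude $w(s)=\alpha(s,1-s)$ satisfies $|w|+s|w'|\lesssim M$. Lemma 2.3(1) bounds this half by a constant. The other half is symmetric. ∎

The restriction to two layers cannot be dropped.

**Proposition 2.5.** *Let $\widetilde H=-\rho^{-1}\operatorname{div}(\rho c^2\nabla)$, where $(\rho,c)$ takes positive constant values $(\rho_-,c_-)$, $(\rho_0,c_0)$ and $(\rho_+,c_+)$ on $\{x_d<0\}$, $\{0<x_d<1\}$ and $\{x_d>1\}$, respectively. If $c_0\ne c_+$ and $c_0\neq c_-$, then $\|e^{-it\widetilde H}\|_{1\to\infty}=\infty$ for every $t\ne0$.*

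The proof is in Appendix B. It also covers media such as $c_-<c_0<c_+$, in which the middle layer is not the slowest.

### 2.2. The case of a time average

For the resolvent we need one more gain, which comes from integration in $t$. The following lemma removes the variable $\sigma$ while preserving the hypotheses of Lemma 2.3. It is proved in Appendix A.

**Lemma 2.6.** *Let $\Lambda\ge1$, and let $\phi(s,\sigma)$ be smooth and convex on $(0,2]\times[1/16,4]$. Assume that $\phi_s$ and all derivatives of $\phi$ of orders two to four are $O(\Lambda)$. Assume also that one of the following holds on the whole rectangle:*
$$
\text{(a) }\phi_{\sigma\sigma}\gtrsim\Lambda;\qquad\text{(b) }|\phi_\sigma|\gtrsim\Lambda;\qquad\text{(c) }\Lambda\lesssim1.
$$
*Let $u(s,\sigma)$ be smooth, vanish for $\sigma\notin[1/8,2]$, and satisfy $|(s\partial_s)^m\partial_\sigma^nu|\le M(s)$ for $m\le1$, $n\le2$. Then*
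$$
\int e^{i\phi}u\,d\sigma=e^{i\phi_*(s)}v(s),
$$
*where $\phi_*\in C^1(0,2]$ is convex, $|\phi_*'|\lesssim\Lambda$, and $|v|+s|v'|\lesssim\Lambda^{-1/2}M$.*

**Theorem 2.7.** *Let $\chi$ be smooth and supported in $[1/2,2]$. For $T>0$ and $\operatorname{Im}z>0$,*
$$
\Big\|\int\chi(t/T)e^{itz}U(t)\,dt\Big\|_{1\to\infty}\lesssim\|\chi\|_{C^3}\,K(z)^{-1}T^{-(d-1)/2}. \tag{2.11}
$$

*Proof.* By dilation we may take $T=1$. Let $\|\chi\|_{C^3}=1$, and write $z-V_\pm=\nu_\pm+i\varepsilon$. Choose a smooth function $\eta$ with $\eta(r)+\eta(-r)=1$ and $\eta(r)=0$ for $r\ge1/4$. By (2.5) and symmetry, it suffices to estimate
$$
\mathcal I:=\int_0^2e^{i(a^2/(4s)+\nu_+s)}\int e^{i\phi(s,\sigma)}u(s,\sigma)\,d\sigma\,ds,
$$
where
$$
\phi:=\frac{b^2}{4\sigma}+\sum_j\frac{X_j^2}{4l_j(s,\sigma)}+\nu_-\sigma,\qquad u:=\chi(s+\sigma)e^{-\varepsilon(s+\sigma)}\eta(s-\sigma)\alpha(s,\sigma).
$$
On the support of $u$ we have $1/8\le\sigma\le2$. By (2.4), $u$ satisfies the bounds of Lemma 2.6 up to a factor $C(1+\varepsilon)^3e^{-\varepsilon/2}\lesssim(1+\varepsilon)^{-1/2}$.

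Put $N:=b^2+|X|^2$ and $\Lambda:=1+N+|\nu_-|$. The derivatives of $\phi-\nu_-\sigma$ are $O(N)$, and $\phi_{\sigma\sigma}\gtrsim N$. If $|\nu_-|\ge C_0(1+N)$ with $C_0$ large, condition (b) holds. Otherwise $\Lambda\approx1+N$, so (a) holds if $N\ge1$ and (c) holds if $N<1$. Lemma 2.6 therefore gives
$$
\mathcal I=\int_0^2e^{i(a^2/(4s)+\nu_+s+\phi_*(s))}v(s)\,ds,\qquad |v|+s|v'|\lesssim(1+\varepsilon)^{-1/2}\Lambda^{-1/2}M,
$$
with $\phi_*$ convex and $|\phi_*'|\le C_1\Lambda$ for some constant $C_1\ge1$.

**Case 1:** $|\nu_+|\le2C_1\Lambda$. Lemma 2.3(1) gives $|\mathcal I|\lesssim(1+\varepsilon)^{-1/2}\Lambda^{-1/2}$.

**Case 2:** $|\nu_+|>2C_1\Lambda$. Lemma 2.3(2) applies with $\lambda=|\nu_+|/2$. Since $1+b\lesssim\Lambda^{1/2}$, it gives $|\mathcal I|\lesssim(1+\varepsilon)^{-1/2}|\nu_+|^{-1/2}$.

In both cases,
$$
|\mathcal I|\lesssim(1+\varepsilon)^{-1/2}(1+|\nu_+|+|\nu_-|)^{-1/2}\le K(z)^{-1}.\qquad∎
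$$

The bound (2.11) involves the larger wave number $K(z)$. This is what makes the estimates of the next section uniform near the thresholds.

## 3. Uniform analysis of the resolvent

By complex conjugation it suffices to consider $\operatorname{Im}z>0$. Subtract $\min V$ from both $V$ and $z$, and then dilate so that $K(z)=1$. The dilation changes $L^p$–$L^q$ norms by the factor $K(z)^\vartheta$. Unless stated otherwise, we may thus assume that
$$
K(z)=1,\qquad k:=k(z)\le1,\qquad 0\le V_\pm\le2,\qquad|z|\le1. \tag{3.1}
$$

Let $\Theta(t):=(1-e^{-t})^d$ and $\psi(t):=\Theta(t)-\Theta(t/2)$. Then
$$
1=1-\Theta(t)+\sum_T\psi(t/T),
$$
where $T$ runs over $1,2,4,\dots$. The function $\psi$ is a finite sum $\sum_\tau c_\tau e^{-\tau t}$ with $1/2\le\tau\le d$. It vanishes to order $d$ at $t=0$, so
$$
\sum_\tau c_\tau\tau^j=0,\qquad0\le j<d. \tag{3.2}
$$
Since $W(z)=i\int_0^\infty e^{itz}U(t)\,dt$, we obtain $W(z)=W_{\rm loc}+S$. Here $W_{\rm loc}$ is a fixed linear combination of $W(z+i),\dots,W(z+id)$, and
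$$
S:=\sum_TW_T,\qquad W_T:=i\int_0^\infty\psi(t/T)e^{itz}U(t)\,dt=\sum_\tau c_\tau W(z+i\tau/T). \tag{3.3}
$$
The series converges in the operator norm of $L^2$, because $\operatorname{Im}z>0$.

Put $G:=(H+1)^{-1}$. We use the Gaussian bound of Lemma 2.1(3) together with the inequalities of Young and Hardy–Littlewood–Sobolev. They show that $G$ is bounded on each $L^p$, and from $L^p$ to $L^q$ for $(p,q)\in\mathcal D$. They also show that $G^d$ is bounded from $L^p$ to $L^q$ whenever $1\le p\le q\le\infty$. The resolvent identity gives
$$
R(\zeta)=\sum_{j<n}(\zeta+1)^jG^{j+1}+(\zeta+1)^nR(\zeta)G^n. \tag{3.4}
$$
All these facts also hold for $H^D$.

**Lemma 3.1.** *Under (3.1), $\|W_{\rm loc}\|_{p\to q}\lesssim1$ for $(p,q)\in\mathcal D$, and*
$$
\|W_T\|_{2\to2}\lesssim T,\qquad\|W_T\|_{1\to\infty}\lesssim T^{-(d-1)/2}. \tag{3.5}
$$

*Proof.* Apply (3.4) with $n=2d$ and $\zeta=z+im$, $1\le m\le d$. The last term is a bounded multiple of $G^dR(\zeta)G^d$, and $\|R(\zeta)\|_{2\to2}\le1$. Since $p<2<q$, we get $\|R(\zeta)\|_{p\to q}\lesssim1$. The same holds for $R^D$, which proves the first claim.

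The $L^2$ bound in (3.5) follows from $\|U(t)\|_{2\to2}\le2$. For the last bound, take a smooth partition of unity $\sum_{j\in\mathbb Z}\chi(2^{-j}t)=1$ with $\chi$ supported in $[1/2,2]$. The functions $\psi(2^jt)\chi(t)$ have $C^3$ norms $O(\min(2^{jd},2^{-j}))$. Apply Theorem 2.7 at the scales $2^jT$ and sum over $j$. ∎

For an operator $\mathcal T$, let $[\mathcal T]_{p,q}$ be the least constant $C$ such that
$$
|\langle\mathcal Tf,g\rangle|\le C|E|^{1/p}|F|^{1-1/q}
$$
whenever $|f|\le1_E$ and $|g|\le1_F$, with $E$ and $F$ of finite measure. For $p<\infty$ and $q>1$, this is equivalent to the norm from $L^{p,1}$ to $L^{q,\infty}$.

We will use Bourgain's summation device [7]: for fixed $\theta>0$,
$$
\sum_T\min\big(C_1T^{-(d-1)/2},\,C_2T^\theta\big)\lesssim C_1^{\frac{2\theta}{2\theta+d-1}}C_2^{\frac{d-1}{2\theta+d-1}}. \tag{3.6}
$$
Applying it twice, with an $L^2$ estimate in between, follows Bak and Seeger [2].

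Let $p_0:=2(d+1)/(d+3)$. For $d\ge3$ let $p_1:=2(d-1)/(d+1)$, and for $d=2$ let $p_1:=1$.

**Lemma 3.2.** *Under (3.1),*
$$
\|W_T\|_{L^{p_0,1}\to L^2}\lesssim T^{1/2}k^{-1/(d+1)},\qquad
\|W_T\|_{p_1\to2}\lesssim\begin{cases}T^{1/2},&d\ge3,\\ T^{1/2}k^{-1/3},&d=2.\end{cases}
$$

*Proof.* **Step 1:** *An estimate at the exponents $(p_0,p_0')$.* By (3.5) and (3.6) with $\theta=1$, we have $[S]_{p_0,p_0'}\lesssim1$. Since $(p_0,p_0')\in\mathcal D$, Lemma 3.1 gives $[W(z)]_{p_0,p_0'}\lesssim1$. Now undo the normalization and use (2.1) and $K\ge k$. For all $V_\pm$ and all $\operatorname{Im}\zeta>0$, we obtain
$$
[R(\zeta)]_{p_0,p_0'}+[R^D(\zeta)]_{p_0,p_0'}\lesssim k(\zeta)^{-2/(d+1)}. \tag{3.7}
$$

**Step 2:** *Reduction to a quadratic form.* Put $\zeta_\tau:=z+i\tau/T$. By (3.2), the first sum in (3.4), with $n=d$, cancels in the combination (3.3). Hence
$$
\sum_\tau c_\tau R(\zeta_\tau)=\sum_\tau c_\tau(\zeta_\tau+1)^dR(\zeta_\tau)G^d .
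$$
Here $|\zeta_\tau|\lesssim1$. For $g:=G^df$,
$$
\|R(\zeta_\tau)g\|_2^2=\frac{\operatorname{Im}\langle R(\zeta_\tau)g,g\rangle}{\operatorname{Im}\zeta_\tau}\le2T\,|\langle R(\zeta_\tau)g,g\rangle|. \tag{3.8}
$$
The same identities hold for $H^D$. It therefore remains to bound the quadratic form in (3.8), and the following argument applies to both operators.

**Step 3:** *The bounds.* Since $k(\zeta_\tau)\ge k$, (3.7) gives
$$
|\langle R(\zeta_\tau)g,g\rangle|\lesssim k^{-2/(d+1)}\|g\|_{L^{p_0,1}}^2.
$$
By interpolation, $G^d$ is bounded on $L^{p_0,1}$. It also maps $L^1$ into $L^1\cap L^\infty\subset L^{p_0,1}$. This proves the first estimate, and the second one for $d=2$.

Let $d\ge3$. Then $1/p_1-1/2=1/(d-1)$. Theorem 2.4, unitarity and interpolation give
$$
|\langle e^{-itH}g,g\rangle|\lesssim(1+t)^{-d/(d-1)}\|f\|_{p_1}^2.
$$
The right-hand side is integrable over $t>0$. Hence $|\langle R(\zeta_\tau)g,g\rangle|\lesssim\|f\|_{p_1}^2$, as required. ∎

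We can now prove the main result, in which (3.1) is no longer assumed.

**Theorem 3.3.** *Let $d\ge2$, $V_\pm\in\mathbb R$ and $(p,q)\in\mathcal D$.*

1. *For all $z\notin\mathbb R$,*
$$
\|R(z)\|_{p\to q}\approx k(z)^{\vartheta}=\Big(\min_\pm|z-V_\pm|\Big)^{\frac d2(\frac1p-\frac1q)-1},
$$
*with constants depending only on $d$, $p$, $q$, $A_\pm$ and $\rho_\pm$.*
2. *Let $\lambda\in\mathbb R$, and assume that $\lambda\notin\{V_+,V_-\}$ or $\vartheta=0$. Then, as $\varepsilon\downarrow0$, $\langle R(\lambda\pm i\varepsilon)f,g\rangle$ converges for all $f\in L^p$ and $g\in L^{q'}$. The limits define operators $R(\lambda\pm i0):L^p\to L^q$ of norm $O(k(\lambda)^\vartheta)$, where $0^0:=1$.*

*Proof.* **Step 1:** *The upper bound.* Assume (3.1). By (2.1) and Lemma 3.1, it suffices to show that $\|S\|_{p\to q}\lesssim k^\vartheta$.

Suppose that $\|W_T\|_{L^{r,1}\to L^2}\le C_*T^{1/2}$ for all $T$. Then (3.5) and (3.6) with $\theta=1/2$ give
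$$
[S]_{p,q}\lesssim C_*^{(d-1)/d}\qquad\text{at}\qquad\frac1p=\frac1d+\frac{d-1}{dr},\quad\frac1q=\frac{d-1}{2d}.
$$
Lemma 3.2 yields the first three rows of the following table. The last row follows by summing (3.5).

| Dimension | $(1/p,1/q)$ | Bound for $[S]_{p,q}$ | $\vartheta$ |
|---|---|---|---|
| $d\ge2$ | $\big(\frac{d^2+4d-1}{2d(d+1)},\frac{d-1}{2d}\big)$ | $k^{-\frac{d-1}{d(d+1)}}$ | $-\frac2{d+1}$ |
| $d\ge3$ | $\big(\frac{d+3}{2d},\frac{d-1}{2d}\big)$ | $1$ | $0$ |
| $d=2$ | $(1,\frac14)$ | $k^{-1/6}$ | $-\frac12$ |
| $d=2$ | $(1,0)$ | $1$ | $0$ |

Since $k\le1$, each bound is at most $k^\vartheta$. The kernel of $S$ is symmetric, so the same bounds hold at the dual points $(1-1/q,1-1/p)$. These points and their duals are the vertices of the closure of $\mathcal D$. As $\vartheta$ is affine in $(1/p,1/q)$, taking geometric means gives $[S]_{p,q}\lesssim k^\vartheta$ on the whole closure.

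Let $(p,q)\in\mathcal D$ with $1<p<q<\infty$. Then $(1/p,1/q)$ is an interior point of a segment in $\mathcal D$ on which $1/p-1/q$ is constant. The Marcinkiewicz theorem for restricted weak type [23, Chapter V] gives $\|S\|_{p\to q}\lesssim k^\vartheta$.

The cases $p=1$ and $q=\infty$ occur only for $d=2$. For $p=1$, use the last two rows of the table and the inequality $\|u\|_q\lesssim\|u\|_{L^{4,\infty}}^{4/q}\|u\|_\infty^{1-4/q}$ for $4<q<\infty$. The case $q=\infty$ follows by duality.

**Step 2:** *The lower bound.* Fix $z\notin\mathbb R$. Translate two functions $f,g\in C_c^\infty$ by $\pm ne_d$, and let $n\to\infty$. We have $\operatorname{Re}\gamma_\pm\ge c_z(1+|\xi|)$ for some $c_z>0$, so the contribution of (2.2) to $\langle R(z)f,g\rangle$ tends to zero. So does the contribution of the reflected term in $R^D(z)$. What remains is the resolvent of a homogeneous medium. Hence, for all $p$ and $q$,
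$$
\|R(z)\|_{p\to q}\gtrsim\max_\pm\|(-\Delta+V_\pm-z)^{-1}\|_{p\to q}. \tag{3.9}
$$
For $|\zeta|=1$, test $(-\Delta-\zeta)^{-1}$ on a fixed Schwartz function with Fourier support in $2\le|\xi|\le3$. This shows that its norm is $\gtrsim1$. By dilation, the right-hand side of (3.9) is $\gtrsim k(z)^\vartheta$.

**Step 3:** *The boundary values.* By part (1) and density, it suffices to take $f,g\in C_c^\infty$. If $d\ge3$, then $\langle e^{-itH}f,g\rangle$ is integrable in $t$ by Theorem 2.4, and dominated convergence applies.

If $d=2$, then $\vartheta<0$, so $\lambda\ne V_\pm$. Thus $R^D(\lambda+i\varepsilon)$ converges, by the free case. Normalize so that $K(\lambda)=1$. By (3.3), $W_{\rm loc}$ and each $W_T$ are continuous in $z$ up to the real axis, as operators on $L^2$. The proof of (3.5) remains valid for $K(z)\approx1$, so the series $\sum_T\langle W_Tf,g\rangle$ converges uniformly for $z$ near $\lambda$. This gives the limit. ∎

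**Remark 3.4.** No hypothesis in part (2) can be relaxed. If $(p,q)\notin\mathcal D$ and $\lambda>\min V$, then (3.9) shows that $\|R(\lambda+i\varepsilon)\|_{p\to q}$ is unbounded as $\varepsilon\downarrow0$. If $(p,q)\in\mathcal D$ and $\lambda\in\{V_+,V_-\}$, part (1) shows that this norm is comparable to $\varepsilon^{\vartheta/2}$. The estimates expected in [21] therefore hold at every energy strictly between the thresholds. At the upper threshold they hold only on the line $1/p-1/q=2/d$.

## 4. Application to wave decay and eigenvalue bounds

We first consider the wave equation $\rho\,\partial_t^2u=\operatorname{div}(A\nabla u)$ with transmission conditions. The passage from Schrödinger decay to wave decay is a known subordination argument (see [11]).

**Theorem 4.1.** *Let $V=0$, and fix $\chi\in C_c^\infty(0,\infty)$. For all $\lambda>0$ and $t\in\mathbb R$,*
$$
\|\chi(\sqrt H/\lambda)e^{it\sqrt H}\|_{1\to\infty}\le C\lambda^d(1+\lambda|t|)^{-(d-1)/2}.
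$$

*Proof.* By dilation we may take $\lambda=1$. With $F_t(\mu):=\chi(\sqrt\mu)e^{it\sqrt\mu}e^\mu$,
$$
\chi(\sqrt H)e^{it\sqrt H}=\frac1{2\pi}\int\widehat F_t(r)\,e^{irH}e^{-H}\,dr .
$$
Theorem 2.4 and Lemma 2.1(3) give $\|e^{irH}e^{-H}\|_{1\to\infty}\lesssim(1+|r|)^{-d/2}$.

If $|t|\le1$, then $\widehat F_t$ is bounded in $L^1$. If $|t|\ge1$, van der Corput's lemma gives $|\widehat F_t|\lesssim|t|^{-1/2}$. Integration by parts gives $|\widehat F_t(r)|\lesssim(|r|+|t|)^{-d-1}$ unless $|r|\approx|t|$. The integral is therefore $O(|t|^{1/2-d/2})$. ∎

Next we extend Frank's eigenvalue bound [14] to a two-layered background. The argument is his, with Theorem 3.3 in place of (1.2).

**Theorem 4.2.** *Let $d/2<r\le(d+1)/2$, and let $\mathcal V\in L^r(\mathbb R^d)$ be complex-valued. Suppose that $(H+\mathcal V)u=zu$ holds weakly, with $0\ne u\in H^1(\mathbb R^d)$ and $z\notin\mathbb R$. Then*
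$$
\Big(\min_\pm|z-V_\pm|\Big)^{r-d/2}\le C\int|\mathcal V|^r\,dx,
$$
*where $C$ is independent of $V_\pm$, $\mathcal V$ and $z$.*

*Proof.* Define $p$ by $1/p-1/p'=1/r$. Then $(p,p')\in\mathcal D$ and $H^1\subset L^{p'}$. Hence $\mathcal Vu\in L^p\subset H^{-1}$ and $u=-R(z)\mathcal Vu$. Theorem 3.3 gives
$$
\|u\|_{p'}\lesssim k(z)^{d/r-2}\|\mathcal V\|_r\|u\|_{p'}.
$$
Divide by $\|u\|_{p'}$ and raise to the power $r$. ∎

## 5. Conclusion

A two-layered medium with a flat interface satisfies the uniform Sobolev inequality and the dispersive estimate of a homogeneous medium, in every dimension $d\ge2$. In the resolvent estimate, the only change is that $|z|$ is replaced by the distance from $z$ to the two thresholds. The proofs depend on the convexity of the phase in the two occupation times, and on a uniform estimate at the branch points. Curved interfaces and elastic systems are not covered. For more layers, Proposition 2.5 shows that the dispersive estimate fails in general; we do not determine the optimal loss.

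## Appendix A. Proof of Lemma 2.6

In case (c), take $\phi_*(s):=\phi(s,1)$ and differentiate under the integral sign.

In cases (a) and (b), $\phi_\sigma$ is monotone in $\sigma$. Van der Corput's lemma gives
$$
\Big|\int e^{i\phi}\varrho\,d\sigma\Big|\lesssim\Lambda^{-1/2}\big(\sup_\sigma|\varrho|+\sup_\sigma|\varrho_\sigma|\big) \tag{A.1}
$$
for $\varrho$ supported in $[1/8,2]$.

In case (b), put $\sigma_*(s):=1$. In case (a), let $\sigma_*(s)$ be the minimizer of $\phi(s,\cdot)$ on $[1/16,4]$. It is unique, and hence continuous in $s$. Put $\phi_*(s):=\phi(s,\sigma_*(s))$. This function is convex, being a restriction or a partial minimum of a convex function. In case (a),
$$
\phi(\tilde s,\sigma_*(\tilde s))-\phi(s,\sigma_*(\tilde s))\le\phi_*(\tilde s)-\phi_*(s)\le\phi(\tilde s,\sigma_*(s))-\phi(s,\sigma_*(s)).
$$
Thus in both cases $\phi_*\in C^1$ and $\phi_*'(s)=\phi_s(s,\sigma_*(s))=O(\Lambda)$.

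Fix $s$. We claim that
$$
g(\sigma):=\frac{\phi_s(s,\sigma)-\phi_s(s,\sigma_*)}{\phi_\sigma(s,\sigma)}
$$
is bounded in $C^2[1/8,2]$. This is clear if $|\phi_\sigma|\gtrsim\Lambda$ on $[1/8,2]$. That condition holds in case (b). It also holds in case (a) if $\sigma_*$ is an endpoint of $[1/16,4]$, since then $|\phi_\sigma|\gtrsim\Lambda|\sigma-\sigma_*|$. Otherwise $\phi_\sigma(s,\sigma_*)=0$, and
$$
g(\sigma)=\frac{\int_0^1\phi_{s\sigma}(s,\sigma_*+\theta(\sigma-\sigma_*))\,d\theta}{\int_0^1\phi_{\sigma\sigma}(s,\sigma_*+\theta(\sigma-\sigma_*))\,d\theta}.
$$
The claim then follows from (a) and the upper bounds on the derivatives of $\phi$.

Now let $v(s):=\int e^{i(\phi-\phi_*)}u\,d\sigma$. Integration by parts gives
$$
v'(s)=\int e^{i(\phi-\phi_*)}\big(u_s+ig\phi_\sigma u\big)\,d\sigma=\int e^{i(\phi-\phi_*)}\big(u_s-\partial_\sigma(gu)\big)\,d\sigma .
$$
Applying (A.1) to $v$ and to $sv'$ completes the proof. ∎

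## Appendix B. Proof of Proposition 2.5

The Fourier transform in $x'$ decomposes $\widetilde H$ into the operators $c_0^2|\eta|^2+B_\eta$, where
$$
B_\eta:=-\rho^{-1}\partial_d(\rho c^2\partial_d)+(c^2-c_0^2)|\eta|^2,\qquad\eta\in\mathbb R^{d-1}.
$$
Let $B_\infty$ be $-c_0^2\partial_d^2$ on $(0,1)$ with Dirichlet conditions. We regard $L^2(0,1)$ as a subspace of $L^2(\mathbb R,\rho\,dx_d)$.

**Step 1:** *The limit $|\eta|\to\infty$.* Fix $\zeta\notin\mathbb R$ and $\varphi\in L^2(0,1)$. On $(0,1)$, the function $u=(B_\eta-\zeta)^{-1}\varphi$ solves $-c_0^2u''-\zeta u=\varphi$ with
$$
u(0)=\frac{\rho_0c_0^2}{\rho_-c_-^2\gamma_-}u'(0),\qquad u(1)=-\frac{\rho_0c_0^2}{\rho_+c_+^2\gamma_+}u'(1).
$$
Here $c_\pm^2\gamma_\pm^2=(c_\pm^2-c_0^2)|\eta|^2-\zeta$ and $\operatorname{Re}\gamma_\pm>0$. Since $c_\pm\ne c_0$, we have $|\gamma_\pm|\to\infty$, so these boundary conditions tend to the Dirichlet conditions. As $\zeta$ is not a Dirichlet eigenvalue, $u\to(B_\infty-\zeta)^{-1}\varphi$ in $L^2(0,1)$.

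Thus the Stieltjes transforms of the spectral measures of $\varphi$ for $B_\eta$ converge to the transform of its spectral measure for $B_\infty$. All these measures have the same mass, so they converge weakly. By polarization,
$$
\langle e^{-itB_\eta}\varphi,\tilde\varphi\rangle\to\langle e^{-itB_\infty}\varphi,\tilde\varphi\rangle,\qquad\varphi,\tilde\varphi\in L^2(0,1). \tag{B.1}
$$

**Step 2:** *A contradiction.* Suppose that $e^{-it\widetilde H}$ is bounded from $L^1$ to $L^\infty$. Fix Schwartz functions $g,\tilde g$ on $\mathbb R^{d-1}$ with $\langle e^{itc_0^2\Delta'}g,\tilde g\rangle\ne0$, and put
$$
f_\lambda:=e^{i\lambda x_1}g(x')\varphi(x_d),\qquad\tilde f_\lambda:=e^{i\lambda x_1}\tilde g(x'-2t\lambda c_0^2e_1)\tilde\varphi(x_d).
$$
The $L^1$ norms of these functions do not depend on $\lambda$. By Plancherel's theorem, with the unitary Fourier transform,
$$
|\langle e^{-it\widetilde H}f_\lambda,\tilde f_\lambda\rangle|=\Big|\int e^{-itc_0^2|\xi|^2}\,\hat g(\xi)\,\overline{\hat{\tilde g}(\xi)}\,\langle e^{-itB_{\xi+\lambda e_1}}\varphi,\tilde\varphi\rangle\,d\xi\Big|.
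$$
Let $\lambda\to\infty$. By (B.1) and dominated convergence,
$$
|\langle e^{-itB_\infty}\varphi,\tilde\varphi\rangle|\le C\|\varphi\|_1\|\tilde\varphi\|_1\qquad\text{for all }\varphi,\tilde\varphi\in L^2(0,1).
$$
Hence $e^{-itB_\infty}$ has a bounded kernel on $(0,1)^2$ and is a Hilbert–Schmidt operator. This is impossible for a unitary operator on an infinite-dimensional space. ∎

## References

[1] T. Appuhamillage, V. Bokil, E. Thomann, E. Waymire and B. Wood, Occupation and local times for skew Brownian motion with applications to dispersion across an interface, *Ann. Appl. Probab.* 21 (2011).

[2] J.-G. Bak and A. Seeger, Extensions of the Stein–Tomas theorem, *Math. Res. Lett.* 18 (2011).

[3] V. Banica, Dispersion and Strichartz inequalities for Schrödinger equations with singular coefficients, *SIAM J. Math. Anal.* 35 (2003).

[5] C. N. Beli, L. I. Ignat and E. Zuazua, Dispersion for 1-D Schrödinger and wave equations with BV coefficients, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 33 (2016).

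[6] N. Bleistein, Uniform asymptotic expansions of integrals with stationary point near algebraic singularity, *Comm. Pure Appl. Math.* 19 (1966).

[7] J. Bourgain, Estimations de certaines fonctions maximales, *C. R. Acad. Sci. Paris Sér. I Math.* 301 (1985).

[9] P. Chung, The sharp Fourier extension estimate for the sphere, arXiv:2611.11060.

[11] P. D'Ancona, V. Pierfelice and F. Ricci, On the wave equation associated to the Hermite and the twisted Laplacian, *J. Fourier Anal. Appl.* 16 (2010).

[12] P. D'Ancona and S. Selberg, Dispersive estimate for the 1D Schrödinger equation with a steplike potential, *J. Differential Equations* 252 (2012); arXiv:1010.3433.

[13] G. Evéquoz, Existence and asymptotic behavior of standing waves of the nonlinear Helmholtz equation in the plane, *Analysis (Berlin)* 37 (2017).

[14] R. L. Frank, Eigenvalue bounds for Schrödinger operators with complex potentials, *Bull. Lond. Math. Soc.* 43 (2011).

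[15] S. Gutiérrez, Non trivial $L^q$ solutions to the Ginzburg–Landau equation, *Math. Ann.* 328 (2004).

[16] W. Jäger and Y. Saitō, The reduced wave equation in layered materials, *Osaka J. Math.* 34 (1997).

[17] I. Karatzas and S. E. Shreve, Trivariate density of Brownian motion, its local and occupation times, with application to stochastic control, *Ann. Probab.* 12 (1984).

[18] C. E. Kenig, A. Ruiz and C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, *Duke Math. J.* 55 (1987).

[19] Y. Kwon and S. Lee, Sharp resolvent estimates outside of the uniform boundedness range, *Comm. Math. Phys.* 374 (2020); arXiv:1810.09740.

[20] L. Li, J. Yang, B. Zhang and H. Zhang, Uniform far-field asymptotics of the two-layered Green function in 2D and application to wave scattering in a two-layered medium, arXiv:2208.00456.

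[21] R. Mandel and D. Scheider, An annulus multiplier and applications to the limiting absorption principle for Helmholtz equations with a step potential, *Math. Ann.* 379 (2021); arXiv:2001.07465.

[22] OpenAI, Elliptic capacity propagation and Fourier restriction to the sphere, preprint, 2026, github.com/openai/math.

[23] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton University Press, 1971.

**Note on (1.3).** The assertion in (1.3) is its right-hand formula, $\|R(z)\|_{p\to q}\approx(\min_\pm|z-V_\pm|)^{\vartheta/2}$, as stated in Theorem 3.3. The starred expression on its left should be disregarded.
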